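\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bL}{\underline{L}}
\newcommand{\lt}{\mathfrak{t}}
\newcommand{\lk}{\mathfrak{k}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\WH}{W\text{-}\mathrm{Hilb}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hol}{Hol}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ind}{ind}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
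\newtheorem{df}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\title{Weyl descent for equivariant superpotentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a Lagrangian in a Hamiltonian $G$-manifold, invariant under a maximal torus, and assume that nonconstant holomorphic discs and spheres have positive Maslov index. Chan and Leung found a constraint on the value of the Teleman map at the equivariant critical points of the superpotential. We show that for Lagrangian tori it is the first of infinitely many identities. Near any equivariant critical point, isolated or not, a formal change of coordinates makes the equivariant superpotential invariant under the stabilizer in the Weyl group. For general $L$ we make their constraint scheme-theoretic, and we prove a version with no hypothesis on $H^\bullet(L)$. Their nonabelianization conjecture follows for the formal germs of the critical scheme of a torus. For the image of that scheme, one part of the conjecture is false.
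\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group with maximal torus $T$ and Weyl group $W$. According to Teleman \cite{Tel}, a Hamiltonian $G$-manifold $Y$ should determine a complex Lagrangian in the Coulomb branch $C_G$. Chan and Leung \cite{CL} proposed to read off this Lagrangian from the Landau--Ginzburg mirror of $Y$. The mirror records only the action of $T$, so their proposal predicts hidden constraints on the superpotential. Their main theorem is a pointwise constraint of this kind. We prove a constraint to all orders.

\subsection*{The pointwise constraint}
Let $L\subset Y$ be a compact $T$-invariant Lagrangian, let $\F$ be the Novikov field, and let $Y^\vee$ be the mirror chart of rank one local systems on $L$. It carries the superpotential $f$ and the Teleman map $\tau$ to the dual torus $\check T$; see Section~\ref{sec:setup}. We write $\tau^\lambda$ for the value of $\tau$ on a cocharacter $\lambda$ of $T$, and $o:T\to L$ for an orbit map. The \emph{equivariant critical scheme} and its map to the abelian Coulomb branch are
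\[
Z=\{(y,a)\in Y^\vee\times\lt_\F: df(y)=o_*a\},\qquad
\iota=(\tau,a):Z\to C_T=\check T_\F\times\lt_\F .
\]
We assume throughout that, for some $G$-invariant compatible almost complex structure $J$,
\begin{enumerate}
\item[(P)] every nonconstant $J$-holomorphic disc with boundary on $L$, and every nonconstant $J$-holomorphic sphere, has Maslov index at least $2$.
\end{enumerate}
This is how we read the Maslov hypothesis of \cite{CL}, which is used there in the form that nonzero effective classes have positive index. As in \cite{Aur}, we impose it on all spheres, including those disjoint from $L$. Monotonicity implies (P) but is not assumed.

Theorem 1.4 of \cite{CL} says that, if $H^\bullet(L)$ is generated in degree one, then for each root $\alpha$
\begin{equation}\label{eq:CL}
(y,a)\in Z,\quad \alpha(a)=0\quad\Longrightarrow\quad \tau^{\alpha^\vee}(y)=1 .
\end{equation}

\subsection*{Descent of the superpotential}
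Near a point $(y,a_0)\in Z$, the scheme $Z$ is cut out by the $x$-derivatives of the \emph{equivariant superpotential}
\begin{equation}\label{eq:F}
F(x,a)=f(ye^x)-\langle x,o_*a\rangle,\qquad x\in H^1(L;\F).
\end{equation}
We regard $F$ as a formal series in $x$ and $b=a-a_0$. The completed local ring of $Z$ is
\[
\oh_{y,a_0}=\F[[x,b]]/(\partial F/\partial x_1,\dots,\partial F/\partial x_n),\qquad n=b_1(L).
\]
The stabilizer $W_{a_0}\subset W$ is a reflection group. Let $\sigma=(\sigma_1,\dots,\sigma_r)$ be its basic invariants on $\lt$.

\begin{thm}[=Theorem~\ref{thm:descent}]\label{intro:descent}
Let $L$ be a torus and let $(y,a_0)$ be any point of $Z$. There are formal coordinates $\xi=\xi(x,b)$ with $\xi(x,0)=x$, and a formal series $\Phi$, such that
\[
F(x,a_0+b)=\Phi\bigl(\xi,\sigma_1(b),\dots,\sigma_r(b)\bigr).
\]
\end{thm}

Thus $F$, as a family of functions over $\lt$, is locally pulled back from $\lt/W$. No reducedness, transversality or isolatedness is assumed.

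To compare this with \eqref{eq:CL}, let $y$ be a nondegenerate critical point of $f$ and let $a_0=0$. Then $Z$ is locally a graph over $\lt$. Restrict $\tau^{\alpha^\vee}$ to the line $a=t\alpha^\vee$. Statement \eqref{eq:CL} says that $\log\tau^{\alpha^\vee}$ vanishes at $t=0$. Theorem~\ref{intro:descent} implies that it is an odd function of $t$, so each even Taylor coefficient gives an identity among disc counts. If $f(ye^x)=\sum_\beta c_\beta e^{\langle x,\partial\beta\rangle}$, the first new identity is
\[
\sum_\beta c_\beta\langle v,\partial\beta\rangle^3=0,\qquad v=(\operatorname{Hess}f)^{-1}(o_*\alpha^\vee).
\]

\subsection*{General Lagrangians}
For a subtorus $K\subset T$ and an element $a_0\in\lk_\F$ of positive valuation, we define the equivariant Floer cohomology $HF_K(\bL_y;a_0)$ of the brane $\bL_y$, with the equivariant parameter set equal to $a_0$.

\begin{thm}[=Theorem~\ref{thm:general}]\label{intro:general}
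\leavevmode
\begin{enumerate}[(i)]
\item For any $L$, if $HF_K(\bL_y;a_0)\neq0$, then $\tau^{\alpha^\vee}(y)=1$ for every root $\alpha$ vanishing on $\lk$.
\item If $H^\bullet(L;\C)$ is generated in degree one and $df(y)=o_*a_0$, then $HF_K(\bL_y;a_0)\cong H^\bullet(L;\F)$.
\item If $H^\bullet(L;\C)$ is generated in degree one, then every root $\alpha$ divides $\tau^{\alpha^\vee}-1$ in every completed local ring of $Z$.
\end{enumerate}
\end{thm}

Part (i) extends \eqref{eq:CL} to Lagrangians of any topology, and part (iii) is the scheme-theoretic form of \eqref{eq:CL}. The hypothesis on $H^\bullet(L)$ cannot simply be deleted from \eqref{eq:CL}; see Example~\ref{ex:sphere}.

\subsection*{The nonabelianization conjecture}
Let $\bbL\subset C_T$ be the reduced closure of $\iota(Z)$, and let $\WH$ denote the transverse $W$-Hilbert scheme. Conjecture 1 of \cite{CL} has three parts:
\begin{enumerate}[(1)]
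\item $\bbL$ is $W$-invariant;
\item $\WH(\bbL)\to\bbL/W$ is an isomorphism;
\item $\WH(\bbL)\subset C_G$.
\end{enumerate}

\begin{thm}[=Corollaries~\ref{cor:local}, \ref{cor:global} and Example~\ref{ex:node}]
Let $L$ be a torus.
\begin{enumerate}[(i)]
\item The formal germ of $Z$ at any point $(y,a_0)$ carries a $W_{a_0}$-action for which $\iota$ is equivariant. Its coordinate ring is a nil-Hecke algebra, and its quotient maps to $C_G$.
\item If $L$ is monotone and $Z$ is finite over $\lt$, then \textup{(1)} and \textup{(3)} hold. If in addition $\iota:Z\to\bbL$ is an isomorphism, then \textup{(2)} holds.
\item Part \textup{(2)} is false for $Y=\mathbb P^1$ and $G=\operatorname{SU}(2)$.
\end{enumerate}
\end{thm}

So the conjecture should be stated for $Z$ rather than for its image.

\subsection*{Method and earlier work}
Let $s$ be a reflection fixing $a_0$. The $T$-equivariant Floer complex of $L$ and $sL$ is a matrix factorization of $F(x,a)-F(x',sa)$. The two Lagrangians are isotopic through elements of $G$ fixing $a_0$. This implies that at $a=a_0$ the factorization is the diagonal one. The main algebraic step, Proposition~\ref{prop:kernel}, turns any deformation of the diagonal factorization into a change of coordinates.

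Several ingredients are not new.
\begin{itemize}
\item Comparing $L$ with $sL$ is the idea of \cite{CL}.
\item The function \eqref{eq:F} is the equivariant disc potential of \cite{KLZ}; see also \cite{LLL}. Numerical equivariant parameters appear in \cite{FS}.
\item Floer complexes with a universal local system were used as matrix factorizations in \cite{CHL}.
\item Theorem~\ref{intro:general}(i) is an equivariant form of Seidel's argument that contractible Hamiltonian loops act trivially \cite{Sei97}. For Lagrangian versions see \cite{HL,CC,Ton}, and compare \cite{ASW}.
\item Our parameter spaces are a variant of the angle-decorated cylinders of \cite{Gan}.
\end{itemize}
For closed monotone $Y$, a Lagrangian in $C_G$ was built from equivariant quantum cohomology in \cite{GMP}. In that setting one would expect Theorem~\ref{intro:general} to follow also from \cite{GMP} and an equivariant closed--open map. We know of no earlier form of Theorem~\ref{intro:descent}.

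Our proofs use neither \eqref{eq:CL} nor the finite-dimensional Borel spaces of \cite[Section 8]{CL}. On those spaces the equivariant parameter is nilpotent, and we need it to take nonzero values. We do not remove (P), which lets us avoid virtual techniques. In particular we do not supersede the non-equivariant statement \cite[Theorem 1.5]{CL}, which does not assume it.

\section*{Notations}
\begin{itemize}
\item $\F$ is the universal Novikov field over $\C$, with parameter $q$ and valuation $\val$. It is algebraically closed. Its valuation ring is $\F_0$, with maximal ideal $\F_+$.
\item $\Lambda=H_1(T;\Z)=\ker(\exp:\lt\to T)$ is the cocharacter lattice. Roots are integral linear forms on $\Lambda$.
\item For a subtorus $K\subset T$ we put $\lk_A=H_1(K;\Z)\otimes A$. Its centralizer $Z_G(K)$ is connected.
\item Complexes are $\Z/2$-graded, and $[\ ,\ ]$ is the graded commutator.
\end{itemize}

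\section{Unfoldings and matrix factorizations}\label{sec:algebra}

A \emph{factorization} of an element $w$ of a ring $A$ is a finite free $\Z/2$-graded $A$-module with an odd endomorphism $D$ such that $D^2=w$. If $A$ is local with maximal ideal $\fm$, we call it \emph{reduced} when $D\equiv0$ modulo $\fm$. The following lemma is standard.

\begin{lem}\label{lem:local}
Let $A$ be local and $w\in\fm$. Every factorization of $w$ is the direct sum of a contractible one and a reduced one. A closed morphism which is a quasi-isomorphism modulo $\fm$ is a homotopy equivalence. It is an isomorphism if both factorizations are reduced.
\end{lem}

\begin{proof}
If $D\not\equiv0$, choose a homogeneous vector $v$ and a homogeneous functional $\ell$ with $\ell(Dv)=1$. Then $v$ and $Dv$ span a contractible summand, with $D$-stable complement $\ker\ell\cap\ker(\ell D)$. Induction on the rank gives the first claim. The others follow from it and Nakayama's lemma.
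\end{proof}

Let $k$ be an algebraically closed field of characteristic zero. Let $x=(x_1,\dots,x_n)$ and $b=(b_1,\dots,b_r)$, and write $\fb$ for the ideal generated by the $b_j$. For a formal series $F$ in $x$, possibly depending on $b$, put
\[
\nabla_iF(x,x')=\int_0^1(\partial_iF)(x'+t(x-x'))\,dt,\qquad \partial_i=\partial/\partial x_i .
\]
The \emph{diagonal factorization} $\Delta_F$ of $F(x)-F(x')$ is the exterior algebra on $\theta_1,\dots,\theta_n$ with
\[
D_F=\delta+\eta_F,\qquad \delta=\sum_i(x_i-x_i')\frac{\partial}{\partial\theta_i},\qquad \eta_F=\sum_i\nabla_iF\cdot\theta_i .
\]

\begin{lem}\label{lem:recognition}
Let $f\in k[[x]]$ with $df(0)=0$, and let $(M,D)$ be a factorization of $f(x)-f(x')$ over $k[[x,x']]$. Let $e\in M/(x-x')M$ be a homogeneous cocycle. Suppose that the cohomology of $M$ at the origin has dimension $2^n$ and is generated by $e$ under the operators $\partial_iD$. Then $M$ is homotopy equivalent to $\Delta_f$, up to a shift of parity.
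\end{lem}

\begin{proof}
The operators $\partial_iD$ act on the cohomology at the origin because $[D,\partial_iD]=\partial_if$. We construct $\varphi:\Delta_f\to M$ with $D\varphi=\varphi D_f$. Let $\varphi_j$ be its restriction to $\theta$-degree $j$. We have to solve
\[
\varphi_{j-1}\delta=\psi_j,\qquad\text{where }\ \psi_j=D\varphi_j-\varphi_{j+1}\eta_f .
\]
The Koszul complex $\Hom(\bigwedge^\bullet,M)$, with differential given by composition with $\delta$, is exact except in degree $n$. There its cohomology is $M/(x-x')M$.

Let $\varphi_n(\theta_1\cdots\theta_n)$ be a lift of $e$. Since $e$ is closed, the equation for $j=n$ is solvable. For $j<n$, the equations already solved give
\[
\psi_j\delta=D\psi_{j+1}-\varphi_{j+1}[\delta,\eta_f]+\psi_{j+2}\eta_f=0 .
\]
So we can continue downwards, and at the last step $\psi_0=0$.

Differentiating $D\varphi=\varphi D_f$ shows that $\varphi$ intertwines $\partial_iD_f$ and $\partial_iD$ on the cohomology at the origin. The image contains $e$, so $\varphi$ is surjective on this cohomology. Both sides have dimension $2^n$, and Lemma~\ref{lem:local} applies.
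\end{proof}

\begin{df}
Two series $F,F'\in k[[x,b]]$ are \emph{equivalent}, written $F\sim F'$, if $F$ is taken to $F'$ by a $k[[b]]$-algebra automorphism of $k[[x,b]]$ which is the identity modulo $\fb$.
\end{df}

\begin{lem}\label{lem:approx}
Suppose that for every $N$ the series $F$ and $F'$ are equivalent modulo $(x,b)^N$ over some extension field of $k$. Then $F\sim F'$ over $k$.
\end{lem}

\begin{proof}
The automorphisms of $k[[x,b]]/(x,b)^N$ of the above kind form a linear algebraic group. Let $S_N$ be the set of its $k$-points taking $F$ to $F'$. It is nonempty by the Nullstellensatz, and it is a coset of a closed subgroup. The images of the $S_{N'}$ in $S_N$, for $N'\geq N$, are again cosets of closed subgroups. They decrease, so they stabilize. By the Mittag-Leffler criterion, $\varprojlim S_N\neq\varnothing$.
\end{proof}

\begin{prop}\label{prop:kernel}
Let $F,F'\in k[[x,b]]$ have the same reduction $f$ modulo $\fb$, with $df(0)=0$. Suppose that there is a factorization $M$ of $F(x,b)-F'(x',b)$ over $k[[x,x',b]]$ such that $M/\fb M$ is homotopy equivalent to $\Delta_f$. Then $F\sim F'$.
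\end{prop}

The idea is to convolve repeatedly with $M$, and then to differentiate with respect to the number of convolutions. Step 1 below is a form of the finite rank reduction of \cite{DM,CM}.

\begin{proof}
The factorization $\Delta_f$ is reduced. By Lemma~\ref{lem:local} we may therefore assume that $M$ is the exterior algebra on the $\theta_i$, with
\[
D=D_f+D^+,\qquad D^+\equiv0\bmod\fb .
\]
By Lemma~\ref{lem:approx} it suffices to show that $F$ and $F'$ are equivalent modulo $\fb^m$ for all $m\geq1$. This holds for $m=1$. Assume it for $m$. A change of the coordinates $x'$ which is trivial modulo $\fb$ preserves the form of $D$. So we may assume that
\[
\Gamma=F-F'\in\fb^m .
\]
From now on we work over $B=k[[b]]/\fb^{m+1}$ and omit $b$ from the notation.

\emph{Step 1: convolution.} Let $N(x',x'')$ be an odd matrix, acting on a second exterior algebra $\bigwedge(\theta')$. Consider
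\[
V=\textstyle\bigwedge(\theta)\otimes\bigwedge(\theta')\otimes B[[x,x',x'']],\qquad \cD=D(x,x')\otimes1+1\otimes N(x',x''),
\]
as a module with an endomorphism over $A=B[[x,x'']]$. Let $h=\sum_i\theta_i\,\partial/\partial x'_i$. Then $-[\delta,h]$ is the Euler operator in the variables $\theta$ and $x'-x$. Hence
\[
V=V_0\oplus V_1\oplus V_2,\qquad V_0=\textstyle\bigwedge(\theta')\otimes A,\quad V_1=\operatorname{im}h,\quad V_2=\operatorname{im}\delta .
\]
The summands are graded by $\theta$-degree, and $\delta:V_1\to V_2$ is an isomorphism. The projection $\pi:V\to V_0$ sets $\theta=0$ and $x'=x$. Write $\cD_{ij}:V_j\to V_i$ for the blocks of $\cD$.

Modulo $\fb$, the operator $\cD-\delta$ does not lower the $\theta$-degree. So $\delta^{-1}\cD_{21}-1$ raises the $\theta$-degree modulo $\fb$, and its $(n+1)(m+1)$-th power is zero. Thus $\cD_{21}$ is invertible, and its inverse is a finite geometric series. Define
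\[
N^\sharp=\cD_{00}-\cD_{01}\cD_{21}^{-1}\cD_{20},
\]
a matrix in the variables $(x,x'')$.

Suppose that $N^2=F'(x')-F''(x'')$ for some $F''$. Then $\cD^2=F(x)-F''(x'')$ lies in $A$. So $V_1\oplus\cD V_1$ is a $\cD$-stable complement of $V_0$, and $N^\sharp$ is the operator induced on the quotient. We conclude that
\begin{equation}\label{eq:sharp1}
N^2=F'(x')-F''(x'')\quad\Longrightarrow\quad (N^\sharp)^2=F(x)-F''(x'').
\end{equation}
For arbitrary $N$ we have $\pi D_f=0$ and $\pi N(x',x'')=N(x,x'')\pi$. Therefore
\begin{equation}\label{eq:sharp2}
N^\sharp=N+Q(N),\qquad Q(N)=\pi D^+\bigl(1-\cD_{21}^{-1}\cD_{20}\bigr)\big|_{V_0}.
\end{equation}
The map $Q$ is a finite sum of $B$-multilinear expressions in $N$, each containing the factor $D^+$. In particular $Q(N)\equiv0$ modulo $\fb$, and $Q(N)$ modulo $\fb^{l+1}$ depends only on $N$ modulo $\fb^l$.

\emph{Step 2: iteration.} Put $N_0=D_F$ and $N_{j+1}=(N_j-\eta_\Gamma)^\sharp$. Every $N_j$ is congruent to $D_f$ modulo $\fb$. We claim that
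\begin{equation}\label{eq:Nj}
N_j^2=F(x)-F(x'')+j\,\Gamma(x'').
\end{equation}
Since $\fb\,\eta_\Gamma=0$, we have $[N_j,\eta_\Gamma]=[D_f,\eta_\Gamma]=\Gamma(x)-\Gamma(x'')$. Also $\eta_\Gamma^2=0$. So \eqref{eq:Nj} for $j$ gives
\[
(N_j-\eta_\Gamma)^2=F'(x)-F(x'')+(j+1)\Gamma(x''),
\]
and \eqref{eq:sharp1} gives \eqref{eq:Nj} for $j+1$.

By \eqref{eq:sharp2},
\[
N_{j+1}-N_j=-\eta_\Gamma+Q(N_j-\eta_\Gamma).
\]
If $N_j$ modulo $\fb^l$ is a polynomial function of $j$, then so is this difference modulo $\fb^{l+1}$. Summing over $j$, so is $N_j$ modulo $\fb^{l+1}$. By induction on $l$, there is a matrix polynomial
\[
N(t)=D_F+tN^{(1)}+t^2N^{(2)}+\cdots,\qquad N^{(i)}\equiv0\bmod\fb,
\]
with $N(j)=N_j$ for all $j\geq0$. Hence \eqref{eq:Nj} holds with $j$ replaced by the variable $t$.

\emph{Step 3: differentiation.} The coefficient of $t$ gives $[D_F,N^{(1)}]=\Gamma(x'')$. Set $x''=x$. The nonzero entries of $D_F$ become $\pm\partial_iF$, so
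\[
\Gamma=v(F)\quad\text{for some }\ v=\sum_iv_i\partial_i,\quad v_i\in\fb B[[x]].
\]
Now $v^2(F)=v(\Gamma)\in\fb^{m+1}=0$. The automorphism $\exp(-v)$ therefore takes $F$ to $F-\Gamma=F'$. This completes the induction.
\end{proof}

\begin{lem}\label{lem:average}
Let $W_0$ be a finite reflection group acting linearly on $b$, with basic invariants $\sigma$. Suppose that $F(x,b)\sim F(x,sb)$ for all $s$ in a generating set of $W_0$. Then $F=\Phi(\xi,\sigma(b))$ for a formal series $\Phi$ and coordinates $\xi\equiv x$ modulo $\fb$.
\end{lem}

\begin{proof}
Let $\cA$ be the group of automorphisms of $k[[x,b]]$ which fix $F$, are the identity modulo $\fb$, and act on $k[[b]]$ by an element of $W_0$. By hypothesis $\cA\to W_0$ is onto. Let $\cA^m$ be the normal subgroup of elements of the kernel which are the identity modulo $\fb^m$. Then $\cA=\varprojlim\cA/\cA^m$.

The map $\varphi\mapsto\varphi(x)-x$ embeds $\cA^m/\cA^{m+1}$ in a $k$-vector space. The image is divisible, because $\log\varphi$ kills $F$, so that $\exp(\frac1N\log\varphi)\in\cA^m$. Thus $\cA^m/\cA^{m+1}$ is a $\Q$-vector space, and $H^2(W_0,\cA^m/\cA^{m+1})=0$. Lifting step by step gives a homomorphic section $W_0\to\cA$.

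Let $\xi_i$ be the average of $x_i$ under this action. Then $\xi\equiv x$ modulo $\fb$, so $k[[x,b]]=k[[\xi,b]]$. By Chevalley's theorem, $F\in k[[\xi,b]]^{W_0}=k[[\xi,\sigma(b)]]$.
\end{proof}

\section{The Teleman map and the equivariant Floer factorization}\label{sec:setup}

We fix the following data, as in \cite[Sections 6 and 7]{CL}.
\begin{itemize}
\item A Hamiltonian $G$-manifold $(Y,\omega,\mu)$ with a $G$-invariant compatible $J$. It is compact or geometrically bounded.
\item An equivariant $B$-field, consisting of an invariant closed two-form $B$ and an equivariant map $\kappa:Y\to\mathfrak g^*$. Our conventions are $\omega(\zeta^\sharp,\cdot)=d\langle\mu,\zeta\rangle$ and $B(\zeta^\sharp,\cdot)=d\langle\kappa,\zeta\rangle$ for $\zeta\in\mathfrak g$.
\item A compact connected oriented $T$-invariant Lagrangian $L$ satisfying (P), and a $T$-equivariant unitary line bundle $E\to L$ with an invariant connection of curvature $iB|_L$.
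\item An equivariant relative spin structure. By this we mean an oriented $G$-equivariant vector bundle $\mathcal V$ on $Y$, possibly zero, and a spin structure on $TL\oplus\mathcal V|_L$ to which the $T$-action lifts.
\end{itemize}
Let $Y^\vee=\Hom(H_1(L;\Z),\F_0^\times)$. A point $y\in Y^\vee$ defines the brane $\bL_y=(L,E\otimes y)$. We set
\begin{align*}
f(y)&=\sum_\beta n_\beta\,q^{\int_\beta\omega}e^{i\int_\beta B}\hol_{\partial\beta}(E)\,y(\partial\beta),\\
\tau^\lambda(y)&=q^{-\langle\mu(p),\lambda\rangle}e^{-i\langle\kappa(p),\lambda\rangle}\hol^p_\lambda(E)\,y(o_*\lambda),\qquad\lambda\in\Lambda .
\end{align*}
Here $n_\beta$ counts Maslov index two discs in the class $\beta$ through a point of $L$, after a small generic perturbation of $J$. The factor $\hol_\lambda^p(E)$ is the holonomy along the $\lambda$-orbit of a point $p\in L$, and $\tau^\lambda$ does not depend on $p$ \cite[Lemma 6.3]{CL}. The Teleman map of \cite{CL} has $e$ in place of $q$. For unitary $y$ this does not affect the condition $\tau^\lambda(y)=1$.

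Fix a basis of $H^1(L;\Z)$, with dual coordinates $x_1,\dots,x_n$. Then $df(y)\in H_1(L;\F_+)$ is the derivative of $f(ye^x)$ at $x=0$. The next proposition contains all the Floer theory we need. It is proved in Appendix~\ref{app}.

\begin{prop}\label{prop:floer}
Let $K\subset T$ be a subtorus with a chosen basis of cocharacters. Let $y\in Y^\vee$ and $a_0\in\lk_{\F_+}$, and put $a=a_0+b$ with $b$ a formal variable in $\lk$. Let $\dot w\in N(T)$ represent $w\in W$, and suppose that $\tau^{w^{-1}\lambda}(y)=\tau^\lambda(y)$ for all cocharacters $\lambda$ of $K$. Then there is a factorization $(CF_K(\dot w),D)$ of
\[
F(x,a)-F(x',w^{-1}a)
\]
over $\F[[x,x',b]]$, well defined up to homotopy equivalence, with the following properties.
\begin{enumerate}[(a)]
\item If $K'\subset K$ is spanned by part of the basis and $a_0\in\lk'_{\F_+}$, then restricting $b$ to $\lk'$ gives $CF_{K'}(\dot w)$.
\item If $\dot w\in Z_G(K)$, then $CF_K(\dot w)$ is homotopy equivalent to $CF_K(1)$.
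\item If the loop $\lambda\in\Lambda$ is contractible in $Z_G(K)$, then multiplication by $\tau^\lambda(ye^{x'})-1$ is null-homotopic on $CF_K(1)$.
\item There is a model of $CF_K(1)$ whose restriction to $x=x'$ has a homogeneous cocycle $e$ with the following properties. The values of $D$, $\partial_iD$ and $e$ at the origin are defined over $\F_0$. Modulo $\F_+$, the cohomology of $D$ is $H^\bullet(L;\C)$, the class of $e$ is $1$, and $\partial_iD$ acts, up to sign, by cup product with the $i$-th basis element of $H^1(L)$.
\end{enumerate}
\end{prop}

\begin{df}
$HF_K(\bL_y;a_0)$ is the cohomology of $CF_K(1)$ at the origin $x=x'=b=0$.
\end{df}

For $a_0=0$ this is the ordinary Floer cohomology $HF^\bullet(\bL_y,\bL_y)$.

\section{Main theorems}\label{sec:main}

For a root $\alpha$, let $K_\alpha\subset T$ be the subtorus with Lie algebra $\ker\alpha$. The homomorphism $\operatorname{SU}(2)\to G$ attached to $\alpha$ lands in $Z_G(K_\alpha)$. Hence the loop $\alpha^\vee$ is contractible in $Z_G(K_\alpha)$, and the reflection $s_\alpha$ has a representative in $Z_G(K_\alpha)$.

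\begin{lem}\label{lem:positive}
If $(y,a_0)\in Z$ and $\alpha(a_0)=0$, then there is $a_0'\in(\lk_\alpha)_{\F_+}$ with $o_*a_0'=o_*a_0$. In particular $F(x,a_0+b)=F(x,a_0'+b)$.
\end{lem}

\begin{proof}
Choose a $\Q$-linear section of $o_*:(\lk_\alpha)_\Q\to o_*(\lk_\alpha)_\Q$, and apply it to $df(y)\in H_1(L;\F_+)$.
\end{proof}

\begin{thm}\label{thm:general}
In \textup{(i)} and \textup{(ii)}, let $K\subset T$ be a subtorus, $y\in Y^\vee$ and $a_0\in\lk_{\F_+}$.
\begin{enumerate}[(i)]
\item If $HF_K(\bL_y;a_0)\neq0$, then $\tau^{\alpha^\vee}(y)=1$ for every root $\alpha$ vanishing on $\lk$.
\item If $H^\bullet(L;\C)$ is generated in degree one and $df(y)=o_*a_0$, then $HF_K(\bL_y;a_0)\cong H^\bullet(L;\F)$.
\item If $H^\bullet(L;\C)$ is generated in degree one, then for every $(y,a_0)\in Z$ and every root $\alpha$,
\[
\tau^{\alpha^\vee}(ye^x)-1\in\alpha(a)\,\oh_{y,a_0}.
\]
\end{enumerate}
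\end{thm}

\begin{proof}
(i) We have $K\subset K_\alpha$, so $\alpha^\vee$ is contractible in $Z_G(K)$. Apply Proposition~\ref{prop:floer}(c) at the origin.

(ii) Let $R=\F[[x,b]]/(\partial_1F,\dots,\partial_nF)$, with $b\in\lk$. This is a nonzero local ring, because $df(y)=o_*a_0$. Let $C$ be the complex of $R$-modules obtained from $CF_K(1)$ by setting $x'=x$. Differentiating $D^2=F(x,a)-F(x',a)$ gives $[D,\partial_iD]=\partial_iF$. So each $\partial_iD$ sends cocycles of $C$ to cocycles.

Choose monomials in the basis of $H^1(L)$ which form a basis of $H^\bullet(L;\C)$. Send the monomial with indices $i_1,\dots,i_m$ to
\[
(\partial_{i_1}D)\cdots(\partial_{i_m}D)\,e .
\]
This defines a chain map $\psi:H^\bullet(L;R)\to C$, where the source has zero differential. By Proposition~\ref{prop:floer}(d), the value of $\psi$ at the origin is defined over $\F_0$ and is a quasi-isomorphism modulo $\F_+$. By Lemma~\ref{lem:local} for $\F_0$, this value is a homotopy equivalence. This proves (ii).

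(iii) If $\alpha(a_0)\neq0$, then $\alpha(a)$ is a unit. Otherwise take $K=K_\alpha$. By Lemma~\ref{lem:positive} we may assume that $a_0\in\lk_{\F_+}$. The ring $R$ above is now $\oh_{y,a_0}/(\alpha(a))$. By Lemma~\ref{lem:local} for $R$, the map $\psi$ is a homotopy equivalence. So by Proposition~\ref{prop:floer}(c), the scalar $\tau^{\alpha^\vee}(ye^x)-1$ acts by zero on the nonzero free module $H^\bullet(L;R)$. Hence it vanishes in $R$.
\end{proof}

\begin{thm}\label{thm:descent}
Suppose that $H^\bullet(L;\C)$ is the exterior algebra on $H^1(L;\C)$, for example that $L$ is a torus. Let $(y,a_0)\in Z$, and let $\sigma$ be the basic invariants of $W_{a_0}$. Then $W_{a_0}$ fixes $\tau(y)$, and
\[
F(x,a_0+b)=\Phi(\xi,\sigma(b))
\]
for a formal series $\Phi$ and formal coordinates $\xi(x,b)$ with $\xi(x,0)=x$.
\end{thm}

\begin{proof}
The group $W_{a_0}$ is generated by the reflections $s=s_\alpha$ with $\alpha(a_0)=0$. Fix one of them, with a representative $\dot s\in Z_G(K_\alpha)$. Theorem~\ref{thm:general}(iii) gives $\tau^{\alpha^\vee}(y)=1$. Since $s\lambda=\lambda-\alpha(\lambda)\alpha^\vee$, it follows that $s$ fixes $\tau(y)$.

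By Lemma~\ref{lem:average}, it remains to show that
\begin{equation}\label{eq:goal}
F(x,a_0+b)\sim F(x,a_0+sb).
\end{equation}
By Lemma~\ref{lem:positive} we may assume that $a_0\in(\lk_\alpha)_{\F_+}$. Choose a basis of $\Lambda$ which extends a basis of cocharacters of $K_\alpha$. As $s$ fixes $\tau(y)$, Proposition~\ref{prop:floer} provides a factorization $M=CF_T(\dot s)$ of
\[
F(x,a_0+b)-F(x',a_0+sb).
\]
By parts (a) and (b) of that proposition,
\[
M|_{b=0}=CF_{K_\alpha}(\dot s)|_{b=0}\simeq CF_{K_\alpha}(1)|_{b=0}.
\]
By the proof of Theorem~\ref{thm:general}(ii), the cohomology of the right side at the origin has dimension $2^n$ and is generated by $e$ under the $\partial_iD$. Lemma~\ref{lem:recognition} shows that, after a shift of parity, $M|_{b=0}$ is homotopy equivalent to the diagonal factorization of $F(\,\cdot\,,a_0)$. Now Proposition~\ref{prop:kernel} gives \eqref{eq:goal}.
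\end{proof}

\begin{exmp}\label{ex:sphere}
Statement \eqref{eq:CL} fails without a hypothesis on $H^\bullet(L)$. Let $G=\operatorname{SU}(3)$ act on the flag manifold $Y$ of Hermitian matrices with eigenvalues $c_1>0>-c_2$, where $c_1\neq c_2$. Take the Gelfand--Cetlin sphere studied in \cite{NU},
\[
L=\left\{\begin{pmatrix}0&v\\ v^*&c_1-c_2\end{pmatrix}: v\in\C^2,\ |v|^2=c_1c_2\right\}\cong S^3 .
\]
It is a three-dimensional orbit of $\operatorname{U}(2)$ in the zero level of the moment map of $\operatorname{U}(2)$. So it is Lagrangian, and it is clearly $T$-invariant.

Condition (P) holds for spheres because $Y$ is Fano. Since $L$ is an orbit of a group acting holomorphically, all partial indices of a holomorphic disc are nonnegative, as in \cite{EL}. The derivative of a nonconstant disc forces one of them to be at least $2$. So (P) holds for discs too.

Let $\mathcal V$ be the bundle of $c_1$-eigenlines. Then $TL\oplus\R\oplus\mathcal V|_L$ is the trivial bundle with $T$-weights $e_1-e_3$, $e_2-e_3$ and $e_3$. Their sum is $-2e_3$, so the $T$-action lifts to the spin structure.

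We have $df=0$ because $H_1(L)=0$. But for $\alpha=e_2-e_3$, the number $\langle\mu(L),\alpha^\vee\rangle$ is a nonzero multiple of $c_1-c_2$. Hence $\tau^{\alpha^\vee}\neq1$.
\end{exmp}

\section{Nonabelian lifting}\label{sec:lifting}

We use three facts about the transverse Hilbert scheme of a $W$-invariant closed subscheme $X\subset C_T$.
\begin{enumerate}
\item[(H1)] Given a morphism $S\to\lt/W$, a $W$-equivariant morphism $S\times_{\lt/W}\lt\to X$ over $\lt$ defines, through its graph, an $S$-point of $\WH(X)$ \cite[Definition 2.1]{CL}.
\item[(H2)] The coordinate ring of $X$ is a nil-Hecke algebra if and only if $X\to(X/W)\times_{\lt/W}\lt$ is an isomorphism. In that case $\WH(X)=X/W$ \cite[Theorem 2.7 and Lemma 2.8]{CL}.
\item[(H3)] $C_G$ is the open subscheme of $\WH(C_T)$ lying over those $(z,a)$ such that $\alpha^\vee(z)=1$ for every root with $\alpha(a)=0$ \cite[Corollary 4.2]{CL}; see also \cite{BF}.
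\end{enumerate}

\begin{cor}\label{cor:local}
Let $L$ be a torus and $(y,a_0)\in Z$. Put $\oh=\oh_{y,a_0}$ and $W_0=W_{a_0}$. There is an action of $W_0$ on $\oh$ such that:
\begin{enumerate}[(1)]
\item $\iota:\spec\oh\to C_T$ is $W_0$-equivariant;
\item $\F[\lt]\otimes_{\F[\lt]^{W_0}}\oh^{W_0}\to\oh$ is an isomorphism, that is, $\oh$ is a nil-Hecke algebra for $W_0$;
\item the induced morphism $\spec\oh^{W_0}\to C_T/W$ lifts to $C_G$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $W_0$ act on $\F[[x,b]]=\F[[\xi,b]]$ through $b$, fixing $\xi$. By the chain rule, the ideal defining $\oh$ is generated by the invariant elements $(\partial\Phi/\partial\xi_i)(\xi,\sigma(b))$. So $W_0$ acts on $\oh$, with
\[
\oh^{W_0}=\F[[\xi,\sigma]]/(\partial\Phi/\partial\xi_1,\dots,\partial\Phi/\partial\xi_n),
\]
and (2) follows.

By \eqref{eq:F}, the $b$-derivative of $F$ at fixed $x$ is $-o^*x\in\lt^*$. In $\oh$ it agrees with the $b$-derivative at fixed $\xi$. Hence, on $\spec\oh$,
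\[
\tau(ye^x)=\tau(y)\exp\Bigl(-\sum_j\frac{\partial\Phi}{\partial\sigma_j}(\xi,\sigma(b))\,d\sigma_j(b)\Bigr).
\]
Each $d\sigma_j:\lt\to\lt^*$ is equivariant and $\tau(y)$ is fixed. This proves (1).

Let $S=\spec\oh^{W_0}$. The map $\lt/W_0\to\lt/W$ is \'etale at $a_0$. So (2) gives $S\times_{\lt/W}\lt\cong W\times^{W_0}\spec\oh$. By (1) and (H1) we obtain a morphism $S\to\WH(C_T)$. By Theorem~\ref{thm:general}(iii) and (H3), it sends the closed point into the open subset $C_G$. Since $S$ is local, (3) follows.
\end{proof}

Now let $L$ be a monotone torus, and let $c$ be the area of a Maslov index two disc. Then $f=q^c\bar f$ for a Laurent polynomial $\bar f$ over $\C$. For the rest of this section we define $Z$, $\iota$ and $\bbL$ over $\C$, using $\bar f$ on $\Hom(H_1(L;\Z),\C^\times)$ and the Teleman map of \cite{CL}.

\begin{cor}\label{cor:global}
Let $L$ be a monotone torus, and suppose that every irreducible component of $Z$ meets $\{a=0\}$.
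\begin{enumerate}[(1)]
\item $\bbL$ is $W$-invariant.
\item If $\iota:Z\to\bbL$ is an isomorphism, then so is $\WH(\bbL)\to\bbL/W$.
\item If $\iota(Z)$ is closed, then $\WH(\bbL)\subset C_G$.
\end{enumerate}
If $Z$ is finite over $\lt_\C$, then the hypothesis on components and the hypothesis of \textup{(3)} both hold.
\end{cor}

\begin{proof}
A complex point $(y,a_0)$ gives the $\F$-point $(y,q^ca_0)$. The two equivariant superpotentials are related by $F(x,q^ca)=q^c\bar F(x,a)$. So \eqref{eq:goal} holds for $\bar F$ over $\F$, and hence over $\C$ by Lemma~\ref{lem:approx}. The equation $\tau^{\alpha^\vee}(y)=1$ in $\F$ forces $\langle\mu(L),\alpha^\vee\rangle=0$, so it also holds over $\C$. Thus Theorem~\ref{thm:descent} and Corollary~\ref{cor:local} hold over $\C$.

(1) Let $h\in\C[C_T]$ vanish on $\bbL$, and let $w\in W$. At a point of $Z$ with $a=0$, the function $\iota^*h$ is nilpotent in the completed local ring. By Corollary~\ref{cor:local}(1), so is $\iota^*(wh)$. Hence $\iota^*(wh)$ vanishes on every component of $Z$ through such a point. By hypothesis these are all the components.

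(2) Identify $Z$ with $\bbL$. The stabilizer of a point $(z,a)\in\bbL$ is $W_a$. By Corollary~\ref{cor:local}(1), its action on the completed local ring is the action of that corollary. By Corollary~\ref{cor:local}(2), the finite morphism $\bbL\to(\bbL/W)\times_{\lt/W}\lt$ is an isomorphism after completion at each closed point of $\bbL/W$. So it is an isomorphism, and (H2) applies.

(3) Every point of $\bbL$ comes from $Z$, so it satisfies the condition in (H3).

Finally, every component of $Z$ has dimension at least $\dim T$. If $Z$ is finite over $\lt_\C$, then every component surjects onto $\lt_\C$, and $\iota$ is proper.
\end{proof}

\begin{exmp}\label{ex:node}
The hypothesis of Corollary~\ref{cor:global}(2) cannot be dropped. Let $Y=\mathbb P^1$ and $G=\operatorname{SU}(2)$, and let $L$ be the equator. Then $\bar f=y+y^{-1}$ and $\tau=y^2$, so
\[
Z=\{2a=y-y^{-1}\},\qquad \bbL=\{4a^2=z+z^{-1}-2\}.
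\]
The curve $\bbL$ is reduced. It has a node at $(z,a)=(1,0)$, where $\iota$ identifies the critical points $y=\pm1$. For every $u\in\C$, the subscheme
\[
\{a^2=0,\ z=1+ua\}
\]
lies in $\bbL$, is transverse, and is invariant under $(z,a)\mapsto(z^{-1},-a)$. So the fibre of $\WH(\bbL)\to\bbL/W$ over the node contains an affine line, and part (2) of \cite[Conjecture 1]{CL} fails. The nil-Hecke property asserted for this curve in \cite[Example 5.5]{CL} holds for its normalization $Z$, but not for $\bbL$.

The failure also occurs for effective actions. For the diagonal action of $\operatorname{SO}(3)$ on the monotone $\mathbb P^1\times\mathbb P^1$, the component $\{y_1=y_2\}$ of $Z$ has image $\{a^2=z+z^{-1}-2\}$, which contains the same subschemes.
\end{exmp}

\appendix
\section{Equivariant Lagrangian Floer complexes}\label{app}

We prove Proposition~\ref{prop:floer}. We use the classical Fredholm, compactness, gluing and orientation theory of Floer's equation \cite{Oh93,Sei08}, \cite[Chapter 8]{FOOO}. We keep $J$ fixed and obtain transversality from Hamiltonian terms. Every bubble is then a $J$-holomorphic sphere, or a $J$-holomorphic disc on a $G$-translate of $L$. By (P) it has Maslov index at least $2$. If $Y$ is noncompact, we take Hamiltonians which decay rapidly at infinity. Solutions of bounded energy then stay in a compact set, by the monotonicity lemma.

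\subsection*{Weights}
Put $\bL_0=\bL_{ye^x}$ and $\bL_1=\dot w\bL_{ye^{x'}}$, with underlying Lagrangians $L_0$ and $L_1$. Then $f(\bL_1)=f(ye^{x'})$ and $\tau^\lambda(\bL_1)=\tau^{w^{-1}\lambda}(ye^{x'})$. Let $\mathcal P$ be the space of paths from $L_0$ to $L_1$. A path in $\mathcal P$ is a strip $u(s,t)$. After trivializing the line bundles at its corners, we give it the weight
\[
\wt(u)=q^{\int u^*\omega}\,e^{i\int u^*B}\,\hol_{\bL_0}(u(\cdot,0))\,\hol_{\bL_1}(u(\cdot,1))^{-1}.
\]
The weight is multiplicative, and it is invariant under homotopies with fixed ends.

Consider the orbit loop $u(s,t)=\exp(s\lambda)\gamma(t)$, $0\le s\le1$, of a path $\gamma\in\mathcal P$. We have $\int u^*\omega=\langle\mu(\gamma(1))-\mu(\gamma(0)),\lambda\rangle$, and likewise for $B$ and $\kappa$. So its weight is $\tau^\lambda(\bL_0)/\tau^\lambda(\bL_1)$.

Let $\lambda_1,\dots,\lambda_d$ be the chosen basis for $K$, and put
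\[
t_j=\tau^{\lambda_j}(\bL_1)/\tau^{\lambda_j}(\bL_0).
\]
The hypothesis on $w$ gives
\begin{equation}\label{eq:tj}
t_j=\exp\bigl(\langle x',o_*w^{-1}\lambda_j\rangle-\langle x,o_*\lambda_j\rangle\bigr).
\end{equation}
It also shows that the moment map of $K$ takes the same value on $L_0$ and $L_1$. So a path in $\mathcal P$ which stays in one $K$-orbit has area zero.

\subsection*{Step functions}
Identify $K$ with $(\R/\Z)^d$. For $I=(i_1,\dots,i_d)$, let $X_I$ be the space of step functions $g=(g_1,\dots,g_d):\R\to K$ which equal the identity near $-\infty$, and for which $g_j$ has exactly $i_j$ jumps. A jump has a position $s\in\R$ and a size $\vartheta\in(0,1)$. So $X_I$ is an open cell of dimension $2|I|$, oriented by the pairs $(s,\vartheta)$. It is dense in the manifold with corners
\[
P_I=\prod_j\{s_1\leq\dots\leq s_{i_j}\}\times(\R/\Z)^{i_j}.
\]
The complement $P_I\setminus X_I$ is the normal crossing union of the hypersurfaces $\vartheta_p=0$ and $s_p=s_{p+1}$. Its points represent step functions with fewer jumps.

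Choose $\varepsilon>0$ such that every coordinate of $a_0$ has valuation greater than $10\varepsilon$. Choose $H:[0,1]\times Y\to[-\varepsilon,\varepsilon]$ with nondegenerate chords from $L_0$ to $L_1$ and with regular Floer strips. A generic $H$ will do for our fixed $J$. Indeed, the proof of \cite[Theorem 5.1(ii)]{FHS} perturbs only at interior points, and it applies to strips.

Let $\chi\geq0$ be a bump function on $[-1,1]$ of integral one. For $g\in X_I$ set
\begin{equation}\label{eq:Hg}
H_g(s)=\int_{\R^d}\Bigl(\prod_j\chi(s-\rho_j)\Bigr)\,\bigl(g_1(\rho_1),\dots,g_d(\rho_d)\bigr)_*H\;d\rho\ +\ h_g(s),
\end{equation}
where $h_g$ is a perturbation. The integral depends only on the step function $g$, and it is smooth on $P_I$. It equals $g(s)_*H$ at distance at least $1$ from the jumps. Its total variation in $s$ is at most $2\varepsilon|I|$.

We take $h_g=0$ for $I=0$. For $I\neq0$ we require:
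\begin{enumerate}[(i)]
\item $h_g$ depends only on the step function $g$, is smooth on $P_I$, commutes with translations in $s$, and is supported within a distance of the jumps bounded in terms of $I$;
\item if $g=g'g''$ and the jumps of $g'$ lie far to the left of those of $g''$, then $h_g-h_{g'}-g'(+\infty)_*h_{g''}$ decays, with all derivatives, faster than any exponential in the gap;
\item $\int\sup|\partial_sh_g|\,ds<\varepsilon|I|$.
\end{enumerate}
Such data are chosen by induction on $|I|$, as in \cite[Section 9]{Sei08} and \cite[Section 4]{Gan}. The earlier choices prescribe $h$ on $P_I\setminus X_I$, and asymptotically on the ends of $P_I/\R$. These prescriptions agree on overlaps, because they depend only on $g$ and the rule in (ii) is associative. The conditions are convex, so $h$ extends. The extension can be varied freely over $X_I$. We choose it generically, so that the moduli spaces below are regular.

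\subsection*{The differential}
For chords $\gamma_\pm$ of $H$, let $\mathcal M_I(\gamma_-,\gamma_+)$ consist of the pairs $(g,u)$ with $g\in X_I$ and
\[
\partial_su+J\bigl(\partial_tu-X_{H_g(s)}\bigr)=0,\qquad u(s,i)\in L_i,\qquad u(-\infty)=\gamma_-,\quad u(+\infty)=g(+\infty)\gamma_+ .
\]
Its dimension at $(g,u)$ is $\nu=\ind u+2|I|$. Translation acts freely, except on the constant strips with $I=0$, which we call \emph{trivial}. So $\nu\geq1$ for every nontrivial solution. The energy satisfies
\begin{equation}\label{eq:energy}
0\leq E(u)\leq\int u^*\omega+2\varepsilon+3\varepsilon|I| .
\end{equation}

Adding up the sizes of the jumps gives a lift $\vartheta(g)\in\lk$ of $g(+\infty)$, which is continuous on $X_I$. Let $\hat u$ be $u$ followed by the path $\exp((1-\rho)\vartheta(g))\gamma_+$, $0\le\rho\le1$. Define
\[
D_I\gamma_+=\sum_{\gamma_-}\ \sum_{\substack{(g,u)\in\mathcal M_I(\gamma_-,\gamma_+)/\R\\ \nu=1}}\pm\wt(\hat u)\,\gamma_-,\qquad D=\sum_Ia^ID_I .
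\]
To define the signs, we identify the orientation lines of $\gamma_+$ and $g(+\infty)\gamma_+$ by the lift of the $K$-action to the spin structures. Each $D_I$ is odd.

Consider a sequence of solutions with fixed $I$ and $\nu$, and with bounded energy. After passing to a subsequence, the jumps form clusters, each of which converges up to translation in some $P_{I'}$. By (i), (ii) and Gromov compactness, a further subsequence converges to a chain of $K$-translates of solutions, with bubbles attached. Let $\nu_1,\dots,\nu_m\geq1$ be the dimensions at the nontrivial solutions in the chain. Let $\ell\geq0$ be the number of jumps lost in the limit. Additivity of the index gives
\begin{equation}\label{eq:index}
\nu=\nu_1+\dots+\nu_m+2\ell+(\text{total Maslov index of the bubbles}).
\end{equation}
So nothing degenerates when $\nu=1$. Together with \eqref{eq:energy}, this shows that each $D_I$ converges.

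\begin{lem}\label{lem:square}
With a suitable normalization of signs,
\[
D^2=f(\bL_0)-f(\bL_1)+\sum_ja_j(t_j-1).
\]
\end{lem}

\begin{proof}
By \eqref{eq:index}, the one-manifolds $\mathcal M_I/\R$ with $\nu=2$ have three kinds of ends.

First, a solution can break into $(g',u')$ and the $g'(+\infty)$-translate of $(g'',u'')$, each with $\nu=1$. By gluing, every such pair occurs exactly once. The weights multiply, because $\vartheta(g'g'')=\vartheta(g')+\vartheta(g'')$ and the contractible group $\lk$ acts on $\mathcal P$. The cells $X_I$ have even dimension and concatenation preserves their orientations. So the signs are those of ordinary Floer breaking. These ends contribute $\sum_{I'+I''=I}D_{I'}D_{I''}$.

Second, we can have $m=0$ and $\ell=1$, with no bubbles. Then $g$ has a single jump, say in $g_j$. Its size tends to $0$ or $1$, and $u$ tends to a trivial strip. Place the jump at $s=0$. The equation depends smoothly on $\vartheta\in\R/\Z$, and trivial strips are regular of index zero. By the implicit function theorem, each chord gives exactly one end with $\vartheta\to0$ and one with $\vartheta\to1$. Their weights are $1$ and $t_j$. Their signs are opposite, because the loop $\lambda_j$ lifts to a loop of automorphisms of the spin structures. These ends contribute $\pm(t_j-1)$.

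Third, we can have $I=0$ and a trivial strip with a bubble of Maslov index $2$. This is Oh's formula $D_0^2=\pm(f(\bL_0)-f(\bL_1))$ \cite[Addendum]{Oh93}. To apply it, fix an energy bound and replace $J$ by a nearby generic family $J_t$. By Gromov compactness, this preserves both (P) and the regular strips of index one below that bound. The bound is arbitrary, so the formula holds exactly.

The two universal signs are removed by multiplying $D$ by $\sqrt{-1}$ and replacing $a$ by $-a$, as needed.
\end{proof}

Now substitute
\[
a_j\longmapsto(a_{0,j}+b_j)\,\frac{\log t_j}{t_j-1}.
\]
By \eqref{eq:tj}, the last factor is a unit of $\Q[[x,x']]$. By \eqref{eq:energy}, the entries of $D_I$ have valuation at least $-2\varepsilon-3\varepsilon|I|$. Since $\val a_{0,j}>10\varepsilon$, the coefficient in $D$ of each monomial in $(x,x',b)$ converges. By Lemma~\ref{lem:square} and \eqref{eq:tj}, we obtain a factorization of $F(x,a)-F(x',w^{-1}a)$. This is $CF_K(\dot w)$. Setting $a_j=0$ removes the step functions for which $g_j$ jumps, which proves (a).

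\subsection*{Moving boundary conditions}
Let $c:\R\to Z_G(K)$ be a path which is constant near each of $\pm\infty$. Consider the same equation with the boundary condition $u(s,1)\in c(s)L_1$. In \eqref{eq:Hg}, replace $H$ by an $s$-dependent interpolation between two choices. Choose the perturbations inductively as before, now without translation invariance.

The boundary conditions are $K$-invariant, so solutions break as before, and \eqref{eq:index} still holds. The component carrying the moving boundary condition has $\nu\geq0$, and it has $\nu\geq-1$ in a generic one-parameter family of data. Therefore no jump is lost and no bubble forms in moduli spaces of dimension at most one.

Put $v(s)=c(s)^{-1}u(s,1)\in L_1$, and give $u$ the weight
\[
q^{\int u^*\omega-\int\langle\mu(v),c^{-1}\dot c\rangle ds}\;
e^{i\left(\int u^*B-\int\langle\kappa(v),c^{-1}\dot c\rangle ds\right)}\;
\hol_{\bL_0}(u(\cdot,0))\,\hol_{\bL_1}(v)^{-1}.
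\]
The action map $G\times Y\to Y$ pulls $\omega$ back to $\omega-d\langle\mu,c^{-1}dc\rangle$, and $B$ back to $B-d\langle\kappa,c^{-1}dc\rangle$. By Stokes' theorem, the weight is invariant under homotopies of the pair $(u,c)$ with fixed ends. Inequality \eqref{eq:energy} changes only by a constant independent of $I$, so the weighted counts converge. We transport the relative spin structure along $c$, using that $\mathcal V$ is $G$-equivariant.

Counting the solutions with $\nu=0$ therefore gives a closed morphism between the factorizations at the two ends. A homotopy of paths and data gives a homotopy of morphisms. Stretching the neck shows that concatenation corresponds to composition, up to homotopy. For constant $c$ and translation invariant data, only the trivial strips have $\nu=0$, and the morphism is the identity. Hence all these morphisms are homotopy equivalences. Constant paths give independence of the choices. A path from $1$ to $\dot w$ in the connected group $Z_G(K)$ gives (b).

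For (c), take $\dot w=1$ and let $c$ run once around the loop $\lambda$ in $T$. Then $c(s)L_1=L_1$ for all $s$. So we may use the translation invariant data, and only trivial strips are counted. For a trivial strip, $v$ runs backwards around a $\lambda$-orbit, and the weight above is $\tau^\lambda(\bL_1)$. The sign is positive because the $T$-action lifts to the spin structure. So the morphism is $\tau^\lambda(ye^{x'})$ times the identity. If $\lambda$ is contractible in $Z_G(K)$, it is also homotopic to the identity. This proves (c).

\subsection*{The unit}
Let $\dot w=1$ and $x=x'$. Multiply the integral in \eqref{eq:Hg} by a cutoff function equal to $1$ for $s\leq-1$ and to $0$ for $s\geq0$. Solutions of finite energy then extend over $s=+\infty$, to a disc with one puncture. Allow only step functions whose jumps lie in $s<1$. A jump at $s=1$ has no effect on the equation. So we treat the new face $s_p=1$ as one more face on which a jump is lost, and we choose the perturbations accordingly.

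Let $e$ be the count of solutions with $\nu=0$, weighted by $a^I\wt(u)$. By \eqref{eq:index}, the only ends of the moduli spaces with $\nu=1$ come from breaking at the puncture. Hence $De=0$.

To prove (d), take $H$ to be $C^\infty$-small. Join each chord to a constant path by a short path in $\mathcal P$, of area at most $\varepsilon$ in absolute value, and rescale the generators by the weights of these paths. By \eqref{eq:energy} and the choice of $\varepsilon$, the terms of $D$, $\partial_iD$ and $e$ with $I\neq0$ have positive valuation at the origin.

For $I=0$ we use local Floer theory \cite[Sections 3 and 4]{Oh96}. There is a constant $\hbar>0$ such that, for small $H$, every solution either has area at least $\hbar$ or consists of short paths in a Weinstein neighbourhood of $L$. The solutions of the second kind have valuation zero. They form the local Floer complex, which is homotopy equivalent to the Morse complex of $L$ with the same local coefficients, with the unit corresponding to $1$.

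Before we set $x=x'$, these local coefficients have holonomy $e^{\pm(x-x')}$. So modulo $\F_+$, and at $b=0$, our complex is homotopy equivalent to the de Rham complex of $L$ with differential $d\pm(x-x')\wedge$. The $x_i$-derivative of this differential is, up to sign, the product with the $i$-th basis element of $H^1(L)$. This proves (d) and completes the proof of Proposition~\ref{prop:floer}.\qed

\end{document}
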